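\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\aA}{\mathcal{A}}
\newcommand{\bB}{\widetilde{\mathcal{B}}}
\newcommand{\dD}{\mathcal{D}}
\newcommand{\eE}{\mathcal{E}}
\newcommand{\gG}{\mathcal{G}}
\newcommand{\hH}{\mathcal{H}}
\newcommand{\hb}{\overline{\mathcal{H}}}
\newcommand{\iI}{\mathcal{I}}
\newcommand{\jJ}{\mathcal{J}}
\newcommand{\kK}{\mathcal{K}}
\newcommand{\lL}{\mathcal{L}}
\newcommand{\oO}{\mathcal{O}}
\newcommand{\vV}{\mathcal{V}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\Mr}{M^{\mathrm{red}}}
\newcommand{\NE}{\overline{\mathrm{NE}}}
\newcommand{\ddr}{d_{\mathrm{dR}}}
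\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Nklt}{Nklt}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}

\title{Cone and contraction theorems for d-critical loci}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Mori's cone theorem for the virtual canonical bundle of an
orientable projective d-critical locus, with no condition on its
singularities. When the d-critical locus comes from a projective
$(-1)$-shifted symplectic derived scheme, we also prove the base point
free theorem and the contraction theorem, and show that the fibers of
the contractions are rationally chain connected. The results apply to
the moduli spaces of stable sheaves on Calabi-Yau 3-folds in every class
without strictly semistable sheaves.
\end{abstract}

\maketitle

\section{Introduction}
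\subsection{Motivation}
A moduli space $M$ of stable sheaves on a Calabi-Yau (CY) 3-fold may be
non-reduced and may have components of many dimensions, so the usual
minimal model program (MMP) does not apply to it. However $M$ is a
d-critical locus in the sense of Joyce~\cite{Joy, BBJ}. Locally it is
the critical locus of a function on a smooth space $U$, and the line
bundles $\omega_U^{\otimes 2}$ glue to a line bundle $K$ on $\Mr$,
called the \textit{virtual canonical bundle}.

Toda~\cite{To1} described moduli of semistable sheaves, locally over
their coarse moduli spaces, by Ext-quivers with convergent
super-potentials. He then used this description to develop a birational
geometry of d-critical loci in which $K$ plays the role of the canonical
divisor~\cite{To2}. In particular he showed that the wall-crossing
diagrams of stable pair moduli spaces form a d-critical MMP.

In these works the contraction morphisms are supplied by stability
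conditions. In Mori theory they are produced from the canonical divisor
alone, by the cone theorem and the contraction theorem~\cite{KM}. It is
natural to ask whether $K$ has the same property: if it is not nef, does
$M$ contain extremal rational curves, and can they be contracted?
For general quasi-smooth derived schemes the answer is negative. For
example, let $C$ be a curve of genus two and $N$ a very negative line
bundle on it. The derived zero locus of $0\in H^0(C,N)$ has the
anti-ample virtual canonical bundle $\omega_C\otimes N$, but it contains
no rational curve. We show that the answer is positive in the
$(-1)$-shifted symplectic case.

\subsection{Results}
We work over $\mathbb{C}$. A d-critical locus is called
\textit{orientable} if $K$ has a square root. We write $\NE(M)$ for the
closed cone of curves of $\Mr$. Our first result is the cone theorem.

\begin{thm}\label{intro:cone}\emph{(Theorem~\ref{thm:cone})}
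Let $M$ be an orientable projective d-critical locus. Then there are at
most countably many rational curves $C_i\subset M$ with
$0<-K\cdot C_i\le 4\dim M$ such that
\begin{align*}
\NE(M)=\NE(M)_{K\ge 0}+\sum_i \mathbb{R}_{\ge 0}[C_i].
\end{align*}
The rays $\mathbb{R}_{\ge 0}[C_i]$ are discrete in the half space $K<0$.
In particular, $K$ is nef if $M$ contains no rational curve.
\end{thm}

We also describe the fibers of $K$-negative morphisms.

\begin{thm}\label{intro:rcc}\emph{(Theorem~\ref{thm:rcc})}
Let $M$ be as in Theorem~\ref{intro:cone}, and let $\pi\colon M\to S$ be
a morphism to a projective scheme such that $-K$ is $\pi$-ample. Then
each connected component of each fiber of $\pi$ is rationally chain
connected. If $-K$ is ample, then each connected component of $M$ is
also simply connected.
\end{thm}

We call a derived scheme $\bM$ \textit{projective} if its classical
truncation $M$ is projective and some line bundle on $\bM$ is ample on
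$M$. We write $\NE(\bM)$ for the closed cone of curves, where numerical
equivalence is tested by line bundles on $\bM$. The following theorem
produces the contractions.

\begin{thm}\label{intro:cont}
\emph{(Theorem~\ref{thm:bpf}, Theorem~\ref{thm:cont})}
Let $\bM$ be a projective $(-1)$-shifted symplectic derived scheme whose
truncation $M$ is orientable.
\begin{enumerate}
\item Let $L$ be a nef line bundle on $\bM$ such that $aL-K$ is ample for
some $a>0$. Then $L^{\otimes m}|_M$ is globally generated for all
$m\gg 0$.
\item For any $K$-negative extremal face $F\subset \NE(\bM)$, there is a
morphism $\pi_F\colon M\to S$ to a projective scheme with
$\pi_{F\ast}\oO_M=\oO_S$, which contracts exactly the curves with class
in $F$. Its fibers are rationally chain connected.
\end{enumerate}
\end{thm}

If $M$ is smooth then $K=2K_M$, and these are the classical theorems of
Mori theory (with a weaker bound on the lengths). In general the
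derived structure in Theorem~\ref{intro:cont} cannot be dropped. In
Example~\ref{exam:fail} we construct an orientable projective d-critical
locus with a $K$-negative extremal ray which has no projective
contraction.

For moduli spaces of sheaves we obtain the following corollary.

\begin{cor}\label{intro:CY}\emph{(Corollary~\ref{cor:CY})}
Let $X$ be a smooth projective CY 3-fold, and $M_{\omega}(v)$ a moduli
space of Gieseker semistable sheaves on $X$, all of which are stable.
Then Theorems~\ref{intro:cone}, \ref{intro:rcc} and~\ref{intro:cont}
hold for $M_{\omega}(v)$.
\end{cor}

The results also have consequences for ordinary critical loci. For
example, consider a Fano fibration over a curve with smooth total space.
Then every connected component of the singular locus of every fiber is
rationally chain connected and simply connected
(Corollary~\ref{cor:classical}).

The idea of the proofs is as follows. We embed $M$ into a smooth
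projective variety $P$ and show that Saito's microlocal multiplier
ideals~\cite{Sa4, MSS} of the local potentials glue to a chain of ideals
on $P$. They stratify $M$. The normalized closure of each stratum
carries a boundary whose log canonical divisor is close to $K/2$, and
which is klt exactly away from the earlier strata. This gives
Theorems~\ref{intro:cone} and~\ref{intro:rcc} by induction. For
Theorem~\ref{intro:cont} we have to extend sections from a stratum to
$M$. The same ideals filter the derived structure sheaf, and we use the
symplectic form to identify the graded pieces with graded de Rham
complexes of Hodge modules. Saito's vanishing theorem then gives the
extension.

The closest earlier work on the stratification is that of
Schnell-Yang~\cite{SY}. For a divisor in a smooth variety they refined
the microlocal ideals by the weight filtration, proved vanishing theorems
for the associated complexes, and showed that the first stratum (the
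center of minimal exponent) is normal with rational singularities.
Proposition~\ref{prop:center} adapts their argument to all the strata.
The passage from a Hodge bundle to a boundary follows Kawamata's proof of
subadjunction~\cite{Ka2}. The induction on strata is modeled on the
theory of quasi-log schemes of Ambro and Fujino~\cite{Am, Fu2}, and we
use Fujino's theorems on each stratum. The gluing of vanishing cycles is
due to~\cite{BBDJS, KL}. For the relation between twisted de Rham
complexes and vanishing cycles of a single function, see~\cite{SS}.
We do not know of an earlier cone or contraction theorem for virtual
canonical bundles. The existence of d-critical flips is not treated in
this paper.

\subsection{Plan of the paper}
In Section~\ref{sec:hodge}, we construct the ideals and the Hodge modules
associated with a d-critical locus. In Section~\ref{sec:cone}, we prove
Theorems~\ref{intro:cone} and~\ref{intro:rcc}. In Section~\ref{sec:ext},
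we prove the extension theorem for sections. In Section~\ref{sec:cont},
we prove Theorem~\ref{intro:cont}. The applications are given in
Section~\ref{sec:app}.

\section{Hodge modules on d-critical loci}\label{sec:hodge}
In this section, $(M,s)$ is a projective d-critical locus and $\kappa$ is
a line bundle on $\Mr$ with a fixed isomorphism
$\kappa^{\otimes 2}\cong K$. We fix a closed embedding of $M$ into a
smooth projective variety $P$ of dimension $n>\dim M$, with ideal sheaf
$I$. Local constructions are made in the analytic topology, and we use
GAGA without comment.

\subsection{Charts}
Recall from~\cite{Joy} that $s$ is a section of the kernel of
$d\colon \oO_P/I^2\to \Omega_P/I\Omega_P$ which vanishes on $\Mr$.
By a \textit{chart} we mean a holomorphic function $f$ on an open subset
of $P$, whose Jacobian ideal is $I$ and whose class modulo $I^2$ is $s$.
In local coordinates $z_1,\ldots,z_n$ we write $f_i=\partial_i f$, and
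$H=(\partial_i\partial_j f)$ for the Hessian.

\begin{lem}\label{lem:chart}
Every point $x\in M$ has a chart $f$. Let $f'$ be another chart at $x$,
and choose a symmetric matrix $c$ of holomorphic functions with
\begin{align*}
f'=f+\frac{1}{2}\sum_{i,j}c_{ij}f_if_j.
\end{align*}
Then there is a symmetric matrix $B$ of holomorphic functions near $x$
such that the map $\theta$ given by
$\theta^{\ast}z_i=z_i+\sum_j B_{ij}f_j$ is biholomorphic near $x$,
satisfies $f'=f\circ\theta$, and
\begin{align}\label{eq:sqrt}
d\theta=1+BH, \qquad (1+BH)^2=1+cH \qquad \text{on } M.
\end{align}
\end{lem}
\begin{proof}
By the splitting lemma, $(M,s)$ is near $x$ the critical locus of a
function $f_0$ on a manifold $U_0$ with $T_xU_0=T_xM$. The inclusion
$M\subset P$ extends to an embedding of $U_0$ near $x$. Writing locally
$P=U_0\times \mathbb{C}^r$, we obtain a chart by adding to $f_0$ a
non-degenerate quadratic form on $\mathbb{C}^r$.

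The Hessian of $f'$ at $x$ is $H(1+cH)$. Its kernel is $T_xM$, which is
also the kernel of $H$. So a vector killed by $1+cH$ is killed by $H$,
hence is zero. Thus $1+cH$ is invertible at $x$. Choose a holomorphic
branch of $\sqrt{1+u}$ near $0$ and near the eigenvalues of $cH(x)$, with
value $1$ at $0$. Put $g(u)=(\sqrt{1+u}-1)/u$. The matrix $B_0=g(cH)c$,
evaluated at $x$, is symmetric and satisfies
\begin{align*}
1+B_0H=\sqrt{1+cH}, \qquad 2B_0+B_0HB_0=c.
\end{align*}
Write $f(z+u)=f(z)+\sum u_if_i+\frac{1}{2}\sum Q_{ij}(z,u)u_iu_j$ with
$Q$ symmetric, so that $Q(z,0)=H$. It is enough to solve
\begin{align*}
2B+B\,Q(z,B\,df)\,B=c
\end{align*}
in symmetric matrices. At $(x,B_0)$, the derivative of the left hand side
in $B$ is $X\mapsto (1+B_0H)X+X(1+B_0H)^{T}$. The eigenvalues of $1+B_0H$
are non-zero values of one branch of the square root, so no two of them
have sum zero. Therefore this derivative is invertible, and the implicit
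function theorem applies.
\end{proof}

Call a biholomorphic germ $\theta$ of $P$ \textit{admissible} if
$h_i=\theta^{\ast}z_i-z_i$ lies in $I$ for all $i$. By
Lemma~\ref{lem:chart}, two charts locally differ by an admissible germ.
The virtual canonical bundle is characterized by isomorphisms
$\iota_f\colon K\to \omega_P^{\otimes 2}|_{\Mr}$, one for each chart,
such that $\iota_{f\circ\theta}=(\det d\theta)^2\iota_f$ for admissible
$\theta$ (see~\cite[Section~2.4]{Joy}).

\subsection{Facts on Hodge modules}
We use right $\dD$-modules. For a filtered $\dD_P$-module $\hH$, the
complex $\gr^F_p\DR(\hH)$ is the Koszul complex whose term in degree $-k$
is $\gr^F_{p-k}\hH\otimes \wedge^kT_P$.

\begin{thm}\label{thm:saito}
Let $\hH$ be the filtered $\dD_P$-module of a polarizable pure Hodge
module supported on $M$.
\begin{enumerate}
\item \emph{(\cite{Sa1})} There is a canonical decomposition
$\hH=\bigoplus_Z\hH_Z$ over irreducible closed subvarieties, such that
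every non-zero submodule of $\hH_Z$ has support $Z$.
\item \emph{(\cite[Proposition~2.33]{Sa2})} For an ample line bundle $A$
on $\Mr$, we have $H^i(\Mr,\gr^F_p\DR(\hH)\otimes A)=0$ for all $i>0$ and
all $p$.
\item \emph{(\cite{Sa1, Sa2, Sa3})} Let $\mu\colon Y\to Z$ be a
projective resolution and $D\subset Y$ a simple normal crossing divisor.
Suppose that $\mu$ is an open immersion on $Y\setminus D$, and that
$\hH_Z$ is given there by a variation of Hodge structure $\vV$. Then
$\hH_Z$ is a filtered direct summand of the zeroth direct image of a
Hodge module $\hH_Y$ on $Y$. Its lowest non-zero Hodge piece is
$\mu_{\ast}(\omega_Y\otimes F^{\max}\vV^{>-1})$. Here $\vV^{>-1}$ is the
Deligne extension whose residues have eigenvalues in $(-1,0]$, and
$F^{\max}$ is its smallest non-zero Hodge subbundle.
\item \emph{(\cite{Ka1, FFS})} In (3), the local monodromies of $\vV$ are
quasi-unipotent. If they are unipotent, then $F^{\max}\vV^{>-1}$ is nef.
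\end{enumerate}
\end{thm}

\begin{lem}\label{lem:order}
Let $\hH$ be as in Theorem~\ref{thm:saito}. If a local function $h$ on
$P$ vanishes to order at least $k$ at every point of $M$, then
$F_p\hH\cdot h\subset F_{p-k}\hH$. In particular $\gr^F\hH$ is an
$\oO_{\Mr}$-module.
\end{lem}
\begin{proof}
By Theorem~\ref{thm:saito} (1) and (3), it is enough to treat the direct
image of $\hH_Y$ under a map $\mu\colon Y\to P$ with image in $M$. This
is the zeroth cohomology of the filtered complex
\begin{align*}
\mathbf{R}\mu_{\ast}
(\hH_Y\otimes\wedge^{-\bullet}T_Y\otimes_{\oO_Y}\mu^{\ast}\dD_P).
\end{align*}
The derivatives of $h$ of order less than $k$ pull back to zero on $Y$.
By the Leibniz rule, right multiplication by $h$ lowers the order
filtration of $\mu^{\ast}\dD_P$ by $k$, and the lemma follows.
\end{proof}

\subsection{Microlocal ideals}
Let $f$ be a chart on $U\subset P$. We recall the microlocal
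$V$-filtration from~\cite{Sa4} and~\cite[Section~1.1]{MSS}. The sheaf
$\bB_f=\oO_U[\partial_t,\partial_t^{-1}]$ is a left
$\dD_U\langle t,\partial_t\rangle$-module, where a vector field $v$ on
$U$ acts by
\begin{align*}
v\cdot(g\partial_t^k)=v(g)\partial_t^k-v(f)g\partial_t^{k+1}.
\end{align*}
Put $F_p\bB_f=\bigoplus_{k\le p}\oO_U\partial_t^k$. The microlocal
$V$-filtration is a discrete decreasing filtration by
$\dD_U$-submodules $V^{\beta}$, $\beta\in\mathbb{Q}$. It satisfies
$1\in V^0$ and $\partial_tV^{\beta}=V^{\beta-1}$, and
$(\partial_tt-\beta)^{n+1}$ is zero on $\gr_V^{\beta}$.

Let $W$ be the monodromy filtration of $\partial_tt-\beta$ on
$\gr_V^{\beta}$, centered at $0$, and let
$V^{(\beta,w)}\subset V^{\beta}$ be the preimage of $W_{-w}$. By the
compactness of $M$ and Lemma~\ref{lem:chart}, the jumps $\beta$ of all
charts have a common denominator $e$. So we obtain a decreasing
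filtration $V^{\lambda}$ indexed by the lexicographically ordered set
\begin{align*}
\Lambda=\tfrac{1}{e}\mathbb{Z}\times\{-n,\ldots,n\}.
\end{align*}
For $\lambda=(\beta,w)$ we write $\lambda^+$ for its successor in
$\Lambda$, and $\lambda+k=(\beta+k,w)$ for $k\in\mathbb{Z}$. Then
$\partial_tV^{\lambda}=V^{\lambda-1}$. Let $\Lambda_0\subset\Lambda$ be
the finite subset where $0\le\beta<1$. We set
\begin{align*}
\iI^{\lambda}=\gr^F_0V^{\lambda}\subset \oO_U, \qquad
\gG^{\lambda}=\iI^{\lambda}/\iI^{\lambda^+}, \qquad
\hH_f^{\lambda}=\omega_U\otimes V^{\lambda}/V^{\lambda^+}.
\end{align*}
Thus $\iI^{\lambda}$ is the ideal of leading coefficients of elements of
$F_0V^{\lambda}$, and it equals $\oO_U$ for $\lambda\ll 0$.
Multiplication by $\partial_t^{-p}$ gives
\begin{align}\label{eq:grF}
\gr^F_p\hH_f^{\lambda}\cong\omega_U\otimes\gG^{\lambda+p}.
\end{align}
For each $w$, the two filtered modules
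\begin{align}\label{eq:rational}
\hH_f^{(0,w)}, \qquad \bigoplus_{0<\beta<1}\hH_f^{(\beta,w)}
\end{align}
underlie pure Hodge modules, up to a shift of $F$. They are the weight
graded pieces of the unipotent and non-unipotent parts of the vanishing
cycles $\varphi_f\mathbb{Q}_U[n-1]$. Their polarizations are natural with
respect to biholomorphic maps (see~\cite[Section~5]{Sa1}
and~\cite[(1.1.9)]{MSS}). In particular $\gG^{\lambda}$ is coherent and
supported on $M$, so $\iI^{\lambda}$ is coherent and is trivial outside
$M$.

\begin{lem}\label{lem:trans}
Let $v$ be a vector field on $U$.
\begin{enumerate}
\item We have $I\cdot\iI^{\lambda}\subset\iI^{\lambda+1}$ and
$v(\iI^{\lambda})\subset\iI^{\lambda-1}$. So $I/I^2$ acts on
$\bigoplus_{\lambda}\gG^{\lambda}$ with degree $1$, and $v$ induces
$\oO_U$-linear maps $\overline{v}\colon\gG^{\lambda}\to\gG^{\lambda-1}$.
\item Under (\ref{eq:grF}), the action of $v$ on
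$\gr^F\hH^{\lambda}_f$ is the action of $v(f)\in I/I^2$.
\item Multiplication by $v(f)$ sends $F_p\hH_f^{\lambda}$ to
$F_{p-1}\hH_f^{\lambda}$. Under (\ref{eq:grF}), the induced map is
$\overline{v}$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $u\in F_0V^{\lambda}$ have leading coefficient $g$. Then
$-\partial_t^{-1}vu\in F_0V^{\lambda+1}$ has leading coefficient $v(f)g$.
This gives the first inclusion. It also gives (2), since the sign changes
on passing to right modules. The operator $v+v(f)\partial_t$
differentiates the coefficients of $u$. Hence
$(v+v(f)\partial_t)u\in F_0V^{\lambda-1}$ has leading coefficient $v(g)$,
which gives the second inclusion. This element is congruent to
$v(f)\partial_tu$ modulo $V^{\lambda}$, which proves (3).
\end{proof}

\begin{prop}\label{prop:ideal}
The ideals $\iI^{\lambda}$ do not depend on the chart, so they define
coherent ideals on $P$ which are trivial outside $M$. We have
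$\iI^{\lambda}\subset I$ for $\lambda\gg 0$.
\end{prop}
\begin{proof}
Let $\theta$ be admissible. The ideals for the chart $f\circ\theta$ are
$\theta^{\ast}\iI^{\lambda}$. By Lemma~\ref{lem:trans} (1), we have
$I^k\subset\iI^{\lambda}$ for $k\gg 0$, and for $g\in\iI^{\lambda}$ every
term of the Taylor expansion
\begin{align}\label{eq:taylor}
\theta^{\ast}g\equiv\sum_{|\alpha|<k}
\frac{1}{\alpha!}h^{\alpha}\partial^{\alpha}g \pmod{I^k}
\end{align}
lies in $\iI^{\lambda}$. The same holds for $\theta^{-1}$, so
$\theta^{\ast}\iI^{\lambda}=\iI^{\lambda}$.

At a critical point of $f$, the Lefschetz number of the Milnor monodromy
is zero~\cite{AC}, so the vanishing cycles are non-zero. By
(\ref{eq:grF}), the zero sets of the $\iI^{\lambda}$ cover $M$. They form
a countable increasing family, so some $\iI^{\lambda_1}$ vanishes on all
of $\Mr$. By Lemma~\ref{lem:trans} (1), the elements of
$\iI^{\lambda_1+k}$ vanish to order greater than $k$ at every point of
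$M$. By the Zariski-Nagata theorem they lie in the $k$-th symbolic power
of each associated prime of $I$. Hence they lie in $I$ for $k\gg 0$.
\end{proof}

\subsection{Gluing}
We glue the modules $\hH_f^{\lambda}$ as in~\cite{BBDJS}. We give the
details because we need a formula for the transition maps.

Let $\theta$ be admissible and let $\hH$ be a regular holonomic
$\dD$-module supported on $M$. For a local section $m$ of $\hH$, put
\begin{align}\label{eq:R}
R_{\theta}(m)=\sum_{\alpha}\frac{1}{\alpha!}\,
m\cdot h^{\alpha}\partial^{\alpha}.
\end{align}
This is a finite sum. It defines the isomorphism
$\theta_+\hH\to\hH$ which is the identity on the underlying perverse
sheaves. To see this, consider the embeddings $i_1=(\mathrm{id},\mathrm{id})$
and $i_2=(\mathrm{id},\theta)$ into $P\times P$, and let $y$ denote the
coordinates on the second factor. The formula
\begin{align*}
m\otimes 1\mapsto\sum_{\alpha}\frac{1}{\alpha!}\,
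mh^{\alpha}\otimes\partial_y^{\alpha}
\end{align*}
defines an isomorphism $i_{2+}\hH\to i_{1+}\hH$. Its direct image by the
first projection is the identity, and its direct image by the second
projection is $R_{\theta}$. The two projections agree on the support, so
the claim follows.

An \textit{oriented chart} is a chart $f$ with an isomorphism
$o\colon\kappa\to\omega_P|_{\Mr}$ whose square is $\iota_f$. For two
oriented charts $(f,o)$ and $(f',o')$, choose locally an admissible
$\theta$ with $f'=f\circ\theta$. Then $o'=\epsilon\det(d\theta)\,o$ for a
sign $\epsilon$. We define the $\dD$-linear isomorphism
\begin{align}\label{eq:transition}
\epsilon\,\theta^{\ast}\circ R_{\theta}\colon
\hH_f^{\lambda}\to\hH_{f'}^{\lambda}.
\end{align}
It preserves $F$ by Lemma~\ref{lem:trans} (3), and it is
$\epsilon\,\theta^{\ast}$ on perverse sheaves. By~\cite[Theorem~3.1]{BBDJS},
an admissible germ which preserves $f$ acts on $\varphi_f\mathbb{Q}$ by
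the sign $\det(d\theta)|_{\Mr}$. Therefore (\ref{eq:transition}) is
independent of $\theta$ and satisfies the cocycle condition. It also
preserves the rational structures and the polarizations of
(\ref{eq:rational}).

We obtain filtered $\dD_P$-modules $\hH^{\lambda}$ for
$\lambda\in\Lambda_0$, whose sums as in (\ref{eq:rational}) underlie
polarizable pure Hodge modules supported on $M$. By
Lemma~\ref{lem:order}, each $\gG^{\lambda}$ is an $\oO_{\Mr}$-module. For
a chart $f$, the isomorphisms (\ref{eq:grF}) and $o$ give a local
isomorphism
\begin{align*}
\gamma_f\colon\gr_p^F\hH^{\lambda}\to\kappa\otimes\gG^{\lambda+p}
\end{align*}
which is independent of $o$. By construction,
\begin{align}\label{eq:gamma}
\gamma_{f\circ\theta}=(1\otimes\theta^{\ast})\circ\gamma_f\circ
\gr^FR_{\theta}.
\end{align}
The terms with $\alpha\neq 0$ in (\ref{eq:taylor}) and (\ref{eq:R})
contribute elements of $\kappa\otimes I\gG^{\lambda+p-1}$, where
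$I\gG^{\lambda+p-1}\subset\gG^{\lambda+p}$ is the image of the action in
Lemma~\ref{lem:trans} (1). So the $\gamma_f$ induce a global map
\begin{align}\label{eq:gammabar}
\overline{\gamma}\colon\gr_p^F\hH^{\lambda}\to
\kappa\otimes(\gG^{\lambda+p}/I\gG^{\lambda+p-1}).
\end{align}

\section{The cone theorem}\label{sec:cone}
In this section, we keep the notation of Section~\ref{sec:hodge} and
prove Theorems~\ref{intro:cone} and~\ref{intro:rcc}. We often use
additive notation for line bundles.

\subsection{Centers}
Let $M_{\lambda}\subset\Mr$ be the zero set of $\iI^{\lambda}$. These
sets increase with $\lambda$. They are empty for $\lambda\ll 0$, and
equal to $\Mr$ for $\lambda\gg 0$ by Proposition~\ref{prop:ideal}.

\begin{defi}
A \textit{center of level $\lambda$} is the closure of an irreducible
component of $M_{\lambda^+}\setminus M_{\lambda}$.
\end{defi}

Let $Z$ be a center of level $\lambda$. Both $\iI^{\lambda^+}$ and $I$
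vanish on $Z$, so restriction of functions gives a map
\begin{align}\label{eq:res}
\gG^{\lambda}/I\gG^{\lambda-1}\to\oO_Z.
\end{align}

\begin{prop}\label{prop:center}
Distinct centers of level $\lambda$ are disjoint outside $M_{\lambda}$.
Let $Z$ be one of them, and write $\lambda=\lambda_0+p$ with
$\lambda_0\in\Lambda_0$. Then $F_{p-1}\hH_Z^{\lambda_0}=0$, and the maps
(\ref{eq:gammabar}), (\ref{eq:res}) induce an isomorphism
\begin{align*}
F_p\hH_Z^{\lambda_0}\stackrel{\cong}{\to}\kappa\otimes\jJ_Z,
\end{align*}
where $\jJ_Z\subset\oO_Z$ is an ideal with zero set $Z\cap M_{\lambda}$.
\end{prop}
\begin{proof}
Put $P^{\circ}=P\setminus M_{\lambda}$. On $P^{\circ}$ we have
$\gG^{\lambda'}=0$ for all $\lambda'<\lambda$, and
$\gG^{\lambda}=\oO_P/\iI^{\lambda^+}$. So on $P^{\circ}$ we have
$F_{p-1}\hH^{\lambda_0}=0$ and
\begin{align*}
\bigoplus_{Z'}F_p\hH_{Z'}^{\lambda_0}\cong
\kappa\otimes\oO_P/\iI^{\lambda^+}.
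\end{align*}
By Theorem~\ref{thm:saito} (1), each sheaf $F_q\hH_{Z'}^{\lambda_0}$ is
zero or has support $Z'$. The stalks of the right hand side are cyclic
modules over local rings, so they are indecomposable. Hence every point
of $M_{\lambda^+}\setminus M_{\lambda}$ lies on exactly one $Z'$ with
$F_p\hH_{Z'}^{\lambda_0}\neq 0$. Those $Z'$ which meet $P^{\circ}$ are
therefore the centers of level $\lambda$, and they are disjoint in
$P^{\circ}$.

The sheaf $F_{p-1}\hH_Z^{\lambda_0}$ vanishes on $P^{\circ}$, so it is
zero. The sheaf $F_p\hH_Z^{\lambda_0}$ is then a torsion free
$\oO_Z$-module, by the proof of Lemma~\ref{lem:order} and
Theorem~\ref{thm:saito} (1). It follows that
$\oO_P/\iI^{\lambda^+}=\oO_Z$ near $Z\cap P^{\circ}$. So the map
$F_p\hH_Z^{\lambda_0}\to\kappa|_Z$ is an isomorphism on $P^{\circ}$, and
is injective everywhere. Its image lies in
$\iI^{\lambda}\cdot\kappa|_Z$, hence vanishes along $Z\cap M_{\lambda}$.
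\end{proof}

\subsection{Boundaries on centers}
By a \textit{pair} $(Z,\Delta)$ we mean a normal projective variety with
an effective $\mathbb{Q}$-divisor such that $K_Z+\Delta$ is
$\mathbb{Q}$-Cartier. We write $\jJ(Z,\Delta)$ for its multiplier ideal,
and $\Nklt(Z,\Delta)$ for the zero set of this ideal.

\begin{prop}\label{prop:pair}
Let $Z$ be a center of level $\lambda$ and $\nu\colon Z^{\nu}\to Z$ its
normalization. For any ample $\mathbb{Q}$-line bundle $A$ on $\Mr$, there
is a pair $(Z^{\nu},\Delta)$ such that
\begin{align*}
K_{Z^{\nu}}+\Delta\sim_{\mathbb{Q}}\nu^{\ast}(\kappa+A), \qquad
\nu_{\ast}\jJ(Z^{\nu},\Delta)=\jJ_Z.
\end{align*}
In particular $\Nklt(Z^{\nu},\Delta)=\nu^{-1}(M_{\lambda})$, and $\nu$ is
an isomorphism over $Z\setminus M_{\lambda}$.
\end{prop}
\begin{proof}
Write $\lambda=\lambda_0+p$ as before, and let $\hH$ be the Hodge module
of the form (\ref{eq:rational}) which contains $\hH^{\lambda_0}$. The
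graded pieces of $F_{p-1}\hH$ only involve $\gG^{\lambda'}$ with
$\lambda'<\lambda$. So $F_{p-1}\hH_Z=0$, and $F_p\hH_Z^{\lambda_0}$ is a
direct summand of rank one in the lowest Hodge piece of $\hH_Z$.

Choose $\mu\colon Y\to Z$ and $D$ as in Theorem~\ref{thm:saito} (3), such
that $\mu$ is a composition of blow-ups and
$\mu^{-1}(M_{\lambda})\subset D$. The summand $\hH_Z^{\lambda_0}$
determines a direct summand $\lL$ of $F^{\max}\vV^{>-1}$, which is a line
bundle, and
\begin{align*}
\mu_{\ast}(\omega_Y\otimes\lL)\cong\kappa\otimes\jJ_Z.
\end{align*}
The function $1$ gives a trivialization of
$\omega_Y\otimes\lL\otimes\mu^{\ast}\kappa^{-1}$ outside $D$. Its divisor
$G$ is supported on $D$, and
\begin{align}\label{eq:G}
K_Y+\lL\sim\mu^{\ast}\kappa+G, \qquad \mu_{\ast}\oO_Y(G)=\jJ_Z.
\end{align}

Take a Kawamata covering $\rho\colon Y'\to Y$ on which the local
monodromies are unipotent. The line bundle $\lL'$ on $Y'$ defined in the
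same way as $\lL$ is nef, by Theorem~\ref{thm:saito} (4). Comparing the
two Deligne extensions, we have
$\rho^{\ast}\lL=\lL'+\rho^{\ast}\Gamma$ with $\Gamma=\sum b_iD_i$. Here
$-b_i\in(-1,0]$ is an eigenvalue of the residue along the component $D_i$
of $D$. So $\lL-\Gamma$ is nef and $\lfloor\Gamma\rfloor=0$.

There is an effective $\mathbb{Q}$-divisor $\Gamma'$ supported on $D$,
with arbitrarily small coefficients, such that $\mu^{\ast}A-\Gamma'$ is
ample. Let $A'$ be a general effective $\mathbb{Q}$-divisor with small
coefficients which is $\mathbb{Q}$-linearly equivalent to the ample class
$(\lL-\Gamma)+(\mu^{\ast}A-\Gamma')$. Then
$\Delta_Y=\Gamma+\Gamma'+A'-G$ has simple normal crossing support, and
\begin{align*}
K_Y+\Delta_Y\sim_{\mathbb{Q}}\mu^{\ast}(\kappa+A), \qquad
\lfloor\Delta_Y\rfloor=-G.
\end{align*}
Write $\mu=\nu\circ\mu'$ and put $\Delta=\mu'_{\ast}\Delta_Y$. Then
$K_{Z^{\nu}}+\Delta\sim_{\mathbb{Q}}\nu^{\ast}(\kappa+A)$, and its
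pull-back to $Y$ is $K_Y+\Delta_Y$. By (\ref{eq:G}) we have
$\mu'_{\ast}\oO_Y(G)\subset\oO_{Z^{\nu}}$. So $\mu'_{\ast}G\le 0$, and
$\Delta$ is effective. Finally
$\jJ(Z^{\nu},\Delta)=\mu'_{\ast}\oO_Y(G)$, whose direct image by $\nu$ is
$\jJ_Z$. In particular $\jJ_Z$ is an ideal of
$\nu_{\ast}\oO_{Z^{\nu}}$, which implies the last statements.
\end{proof}

We use the following results, none of which requires the pair to be log
canonical.

\begin{thm}\label{thm:pairs}
Let $(Z,\Delta)$ be a pair and put $\Sigma=\Nklt(Z,\Delta)$.
\begin{enumerate}
\item \emph{(\cite[Theorem~1.5]{Fu2})} Let $A$ be an ample
$\mathbb{Q}$-divisor. Then $\NE(Z)$ is the sum of
$\NE(Z)_{K_Z+\Delta+A\ge 0}$, the image of $\NE(\Sigma)$, and finitely
many rays spanned by rational curves $C$ with
$0<-(K_Z+\Delta)\cdot C\le 2\dim Z$.
\item \emph{(\cite[Theorem~1.14]{Fu2})} Let $\phi\colon Z\to Z'$ be a
projective morphism with $\phi_{\ast}\oO_Z=\oO_{Z'}$ such that
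$-(K_Z+\Delta)$ is $\phi$-ample, and let $\Phi$ be a fiber. If
$\Phi\cap\Sigma$ is empty, then $\Phi$ is rationally chain connected.
Otherwise every point of $\Phi$ is joined to $\Phi\cap\Sigma$ by a chain
of rational curves in $\Phi$.
\item \emph{(\cite[Section~1]{HM})} If $-(K_Z+\Delta)$ is ample, then
$\pi_1(\Sigma)\to\pi_1(Z)$ is surjective, where $\pi_1(\emptyset)$ is the
trivial group.
\item \emph{(\cite[Theorem~13.1]{Fu1})} Let $L$ be a nef line bundle such
that $aL-(K_Z+\Delta)$ is ample for some $a>0$. If $|mL|$ has no base
point on $\Sigma$ for all $m\gg 0$, then $|mL|$ is base point free for
all $m\gg 0$.
\end{enumerate}
\end{thm}

In (2), the set $\Phi\cap\Sigma$ is connected if it is non-empty. Indeed
$R^1\phi_{\ast}\jJ(Z,\Delta)=0$ by Nadel vanishing, so
$\oO_{Z'}\to\phi_{\ast}(\oO_Z/\jJ(Z,\Delta))$ is surjective.

\subsection{Proof of the cone theorem}
\begin{thm}\label{thm:cone}
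Let $M$ be an orientable projective d-critical locus. Then every
$K$-negative extremal ray of $\NE(M)$ is spanned by a rational curve $C$
with $0<-K\cdot C\le 4\dim M$. For an ample line bundle $A$ and
$\varepsilon>0$, only finitely many extremal rays are
$(K+\varepsilon A)$-negative. The cone $\NE(M)$ is the sum of
$\NE(M)_{K\ge 0}$ and the $K$-negative extremal rays.
\end{thm}
\begin{proof}
Let $\varepsilon>0$ be rational. We claim that
\begin{align}\label{eq:cone}
\NE(M)=\NE(M)_{\kappa+2\varepsilon A\ge 0}+
\sum_{i=1}^r\mathbb{R}_{\ge 0}[C_i]
\end{align}
for finitely many rational curves with
$0<-(\kappa+\varepsilon A)\cdot C_i\le 2\dim M$. We show by induction on
$\lambda$ that the image of $\NE(M_{\lambda})$ lies in a cone of this
form.

The image of $\NE(M_{\lambda^+})$ is the sum of the images of
$\NE(M_{\lambda})$ and of the $\NE(Z^{\nu})$, where $Z$ runs over the
centers of level $\lambda$. Here the images and their sum are closed,
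since $A$ is positive on all non-zero classes in these cones. Apply
Proposition~\ref{prop:pair} with $\varepsilon A$, and then
Theorem~\ref{thm:pairs} (1) with $\varepsilon\nu^{\ast}A$. The non-klt
locus maps to $M_{\lambda}$, and the images of the rational curves satisfy
the required bound. This completes the induction and proves
(\ref{eq:cone}).

A $(\kappa+2\varepsilon A)$-negative extremal ray must be spanned by one
of the $C_i$, which gives the finiteness. Let $R$ be a $K$-negative
extremal ray, and let $b>0$ be the value of $A/(-\kappa)$ on it. For all
small $\varepsilon$, the ray is spanned by a rational curve $C$ with
$(1-\varepsilon b)(-\kappa\cdot C)\le 2\dim M$. Since $\kappa\cdot C$ is
an integer, this gives $-\kappa\cdot C\le 2\dim M$ when $\varepsilon$ is
small enough. The last statement holds because a closed convex cone
without lines is the sum of its extremal rays.
\end{proof}

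\subsection{Rational chain connectedness}
\begin{thm}\label{thm:rcc}
Let $M$ be an orientable projective d-critical locus, and
$\pi\colon M\to S$ a morphism to a projective scheme such that $-K$ is
$\pi$-ample. Then the connected components of the fibers of $\pi$ are
rationally chain connected. If $S$ is a point, they are simply connected.
\end{thm}
\begin{proof}
Fix $y\in S$. We prove the statement for
$M_{\lambda}\cap\pi^{-1}(y)$ by induction on $\lambda$. Choose an ample
$\mathbb{Q}$-line bundle $A$ such that $-(\kappa+A)$ is $\pi$-ample. For
each center $Z$ of level $\lambda$, take the pair in
Proposition~\ref{prop:pair} and the Stein factorization
$\phi\colon Z^{\nu}\to Z'$ of $\pi\circ\nu$.

The space $M_{\lambda^+}\cap\pi^{-1}(y)$ is the union of
$M_{\lambda}\cap\pi^{-1}(y)$ and the images of finitely many fibers
$\Phi$ of the maps $\phi$. Outside $M_{\lambda}$ these fibers are embedded
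and mutually disjoint, by Propositions~\ref{prop:center}
and~\ref{prop:pair}. If $\Phi\cap\Sigma$ is empty, then $\Phi$ is a new
connected component, and it is rationally chain connected by
Theorem~\ref{thm:pairs} (2). Otherwise $\Phi\cap\Sigma$ is connected, so
$\Phi$ is attached to exactly one connected component of
$M_{\lambda}\cap\pi^{-1}(y)$. Each point of $\Phi$ is joined to that
component by a chain of rational curves. This proves the first statement.
The second follows by the same induction, using
Theorem~\ref{thm:pairs} (3) and the van Kampen theorem.
\end{proof}

\section{Extension of sections from centers}\label{sec:ext}
In this section, $\bM$ is a projective $(-1)$-shifted symplectic derived
scheme~\cite{PTVV} with truncation $M$. We fix a closed immersion
$\bM\to P$ into a smooth projective variety of dimension $n>\dim M$. Our
goal is Theorem~\ref{thm:ext}.

\subsection{A dg-model}
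We represent the direct image of $\oO_{\bM}$ on $P$ by a sheaf of
commutative dg-algebras
\begin{align*}
\aA=(\Sym_{\oO_P}\eE,d), \qquad \eE=\bigoplus_{j\ge 1}\eE_j[j],
\end{align*}
where the $\eE_j$ are vector bundles. Such a model is obtained by killing
cohomology sheaves successively with sums of very negative line bundles
(cf.~\cite[Section~2.7]{CK}). We write $\aA_k$ for the term in degree
$-k$, so that $\aA_0=\oO_P$ and $d\aA_1=I$.

The complex $\eE|_M$, with the linear part of $d$, represents
$\mathbb{L}_{\bM/P}|_M$. Since $\bM$ is quasi-smooth of virtual dimension
zero, the sheaf
\begin{align*}
N^{\vee}=\aA_1/(d\aA_2+I\aA_1)
\end{align*}
is a vector bundle of rank $n$ on $M$, and $\eE|_M\to N^{\vee}[1]$ is a
quasi-isomorphism. The differential $d$ induces a surjection
$b\colon N^{\vee}\to I/I^2$. Let $j\colon N^{\vee}\to\Omega_P|_M$ be its
composition with the de Rham differential $\ddr$. Then
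$\mathbb{L}_{\bM}|_M$ is the two term complex given by $j$.

\subsection{Darboux charts}
The following lemma is a form of the Darboux theorem of~\cite{BBJ}, which
also records the change of charts.

\begin{lem}\label{lem:darboux}
Near each point of $M$, the symplectic form determines a non-empty class
of pairs $(f,\sigma)$ with the following properties.
\begin{enumerate}
\item The function $f$ vanishes on $\Mr$ and has Jacobian ideal $I$. The
map $\sigma\colon T_P|_M\to N^{\vee}$ is an isomorphism, and
$b(\sigma(v))=v(f)$ in $I/I^2$.
\item For two such pairs $(f,\sigma)$ and $(f',\sigma')$, there is locally
a symmetric matrix $c$ such that
\begin{align*}
f'=f+\frac{1}{2}\sum_{i,j}c_{ij}f_if_j, \qquad
\sigma^{-1}\sigma'=1+cH.
\end{align*}
\end{enumerate}
\end{lem}
\begin{proof}
We choose signs so that $d$ and $\ddr$ commute.
By~\cite[Proposition~5.7]{BBJ}, the symplectic form is locally equivalent
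to $(\ddr\phi,0,0,\ldots)$, where $\phi\in\Omega_{\aA}$ has degree $-1$
and $d\phi=\ddr f$ for a function $f$ vanishing on $\Mr$. Moreover
$(f,\phi)$ is unique up to adding
\begin{align}\label{eq:cob}
(d\Psi,\ \ddr\Psi+d\psi), \qquad \Psi\in\aA_1, \quad
\psi\in\Omega_{\aA}\text{ of degree }-2.
\end{align}
These statements only depend on the de Rham complex of $\aA$ up to
filtered quasi-isomorphism, so they apply to our model.

The degree $-1$ part of $\Omega_{\aA}$ is the direct sum of
$\aA_1\otimes\Omega_P$ and $\ddr\aA_1\cong\aA_1$. So a unique choice of
$\Psi$ makes $\phi$ an element of $\aA_1\otimes\Omega_P$. Let $\sigma$ be
its image in $N^{\vee}\otimes\Omega_P$. Then $b(\sigma(v))=v(f)$.

We compute the effect of $\psi$ on $(f,\sigma)$. The element $\psi$ is a
sum of terms $\eta\,\ddr g$, $\ddr\eta$ and $y\,\ddr y'$, where
$\eta\in\aA_2$, $g\in\oO_P$ and $y,y'\in\aA_1$. Terms of the first two
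types do not change $(f,\sigma)$. For the third, put $h=dy$ and $h'=dy'$.
Then
\begin{align*}
d(y\,\ddr y')=\ddr(hy')-y'\ddr h-y\,\ddr h'.
\end{align*}
Therefore $(f,\sigma)$ is determined exactly up to finite sums of moves
\begin{align}\label{eq:move}
(f,\sigma)\mapsto
(f+hh',\ \sigma+y\otimes\ddr h'+y'\otimes\ddr h).
\end{align}

Fix $x\in M$. The symplectic form gives a quasi-isomorphism from
$[T_P\to N]$ to $[N^{\vee}\to\Omega_P]$ on $M$, whose first component is
$\sigma$ up to sign. So at $x$, the map $\sigma$ sends $\ker j^{\vee}$
isomorphically to $\ker j$. Choose complements $T'$ and $N'$ of these
kernels. Then $j$ identifies $N'$ with the dual of $T'$, and the
component $T'\to N'$ of $\sigma$ is the restriction of the Hessian
$j\sigma$. Moves (\ref{eq:move}) with $y(x),y'(x)\in N'$ do not change
$\sigma$ on $\ker j^{\vee}$, and they add an arbitrary symmetric form to
this component. Thus we can make $\sigma$ an isomorphism near $x$. Then
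the $f_i$ generate $I/I^2$, hence they generate $I$ near $x$. This proves
(1).

For (2), the two pairs differ by a sum of moves. In each move write
$y=\sigma(v)$ and $y'=\sigma(v')$ in $N^{\vee}$. Then
$hh'\equiv v(f)v'(f)$ modulo $I^3$, and on $M$ we have $\ddr h=Hv$ and
$\ddr h'=Hv'$. So we take $c$ to be the sum of the tensors
$v\otimes v'+v'\otimes v$, corrected by a symmetric matrix with entries
in $I$ to absorb the terms in $I^3$.
\end{proof}

We call these pairs \textit{Darboux charts}. The classes of the functions
$f$ modulo $I^2$ define the d-critical structure of $M$, and
$K\cong\det\mathbb{L}_{\bM}|_{\Mr}$ (see~\cite[Theorem~6.6]{BBJ}). From
now on we assume that $M$ is orientable, fix $\kappa$, and use the
notation of Section~\ref{sec:hodge}.

\subsection{A filtration of the derived structure sheaf}
For $\lambda\in\Lambda$ we set
\begin{align*}
V^{\lambda}\aA=\bigoplus_{k\ge 0}\iI^{\lambda-k}\otimes\Sym^k\eE
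\subset\aA.
\end{align*}
Its term in degree zero is $\iI^{\lambda}$. The bundle $N^{\vee}$ acts on
$\bigoplus_{\lambda}\gG^{\lambda}$ through $b$, so we have the Koszul
complex on $\Mr$
\begin{align*}
\kK^{\lambda}=
[\gG^{\lambda-n}\otimes\wedge^nN^{\vee}\to\cdots\to
\gG^{\lambda-1}\otimes N^{\vee}\to\gG^{\lambda}],
\end{align*}
placed in degrees $-n,\ldots,0$.

\begin{lem}\label{lem:grA}
Each $V^{\lambda}\aA$ is a subcomplex of $\aA$. There is a
quasi-isomorphism $V^{\lambda}\aA/V^{\lambda^+}\aA\to\kK^{\lambda}$ which
is the identity in degree zero.
\end{lem}
\begin{proof}
Write $d=d_{-1}+d_0+d_{+}$, where the three terms respectively lower,
preserve and raise the symmetric degree $k$. The term $d_{-1}$ is the
derivation induced by $\eE_1\to I$, so it preserves $V^{\lambda}\aA$ by
Lemma~\ref{lem:trans} (1). The term $d_0$ preserves $V^{\lambda}\aA$, and
$d_+$ sends it to $V^{\lambda+1}\aA$. Therefore
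\begin{align*}
V^{\lambda}\aA/V^{\lambda^+}\aA=
\Bigl(\bigoplus_{k\ge 0}\gG^{\lambda-k}\otimes\Sym^k(\eE|_M),\
d_{-1}+d_0\Bigr),
\end{align*}
where only finitely many $k$ contribute. The map
$\eE|_M\to N^{\vee}[1]$ induces a chain map from this complex to
$\kK^{\lambda}$. Since $\eE|_M\to N^{\vee}[1]$ is locally a homotopy
equivalence, the induced map is a quasi-isomorphism for $d_0$ in each
symmetric degree. The lemma follows by filtering by $k$.
\end{proof}

\subsection{Comparison with the de Rham complex}
We fix $\lambda\in\Lambda_0$, and work with sheaves on $\Mr$. In
particular we restrict $N$ to $\Mr$. Put
\begin{align*}
\hb=\gr^F\hH^{\lambda}, \qquad \gG=\bigoplus_p\gG^{\lambda+p}, \qquad
E=\Omega_P|_{\Mr}.
\end{align*}
Then $\hb$ is a graded $\Sym E^{\vee}$-module and $\gG$ is a graded
$\Sym N^{\vee}$-module. In a Darboux chart, $\gamma_f$ and $\sigma$
identify $\hb$ with $\kappa\otimes\gG$. These identifications depend on
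the chart, and we now describe how.

Let $E_0\subset E$ be the image of $\ddr\colon I\to E$. For $h\in I$,
multiplication by $h$ induces an endomorphism of $\hb$ of degree $-1$. By
Lemma~\ref{lem:order} with $k=2$, it only depends on $e=\ddr h\in E_0$,
and we denote it by $D_e$. The operators $D_e$ commute with each other,
depend $\oO$-linearly on $e$, and satisfy
\begin{align}\label{eq:comm}
[D_e,v]=\langle e,v\rangle \qquad (v\in E^{\vee}).
\end{align}

For a map of vector bundles $r\colon W\to E$, put
$r^{\ast}\hb=\Sym W^{\vee}\otimes_{\Sym E^{\vee}}\hb$. Suppose that two
such maps $r,r'$ agree modulo $E_0$, and write locally
$r-r'=\sum_i\ell_i\otimes e_i\in W^{\vee}\otimes E_0$. By
(\ref{eq:comm}), the operator $\exp(\sum_i\ell_i\otimes D_{e_i})$ on
$\Sym W^{\vee}\otimes_{\oO}\hb$ descends to an isomorphism of graded
$\Sym W^{\vee}$-modules
\begin{align*}
\tau_{r,r'}\colon r^{\ast}\hb\to r'^{\ast}\hb, \qquad
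1\otimes m\mapsto\sum_{\alpha}\frac{1}{\alpha!}\,
\ell^{\alpha}\otimes D_e^{\alpha}m.
\end{align*}
The sum is finite, since the grading of $\hb$ is bounded below. We have
$\tau_{r',r''}\circ\tau_{r,r'}=\tau_{r,r''}$.

Similarly, let $a$ be an endomorphism of $E^{\vee}$ of the form
$a(v)=v+\sum_i\langle e_i,v\rangle v_i$ with $e_i\in E_0$. We define an
operator on $\hb$, which only depends on $a$, by
\begin{align*}
[a]m=\tau_{a^{\vee},\mathrm{id}}(1\otimes m)
=\sum_{\alpha}\frac{1}{\alpha!}\,v^{\alpha}D_e^{\alpha}m.
\end{align*}
It satisfies $[a](vm)=a(v)[a]m$. Together with the identity
$aa'-1=a(a'-1)+(a-1)$, this gives $[a][a']=[aa']$.

\begin{lem}\label{lem:change}
For two Darboux charts $(f,\sigma)$ and $(f',\sigma')$, we have
\begin{align*}
\gamma_{f'}=\gamma_f\circ[\sigma^{-1}\sigma'].
\end{align*}
\end{lem}
\begin{proof}
Take $c$ as in Lemma~\ref{lem:darboux} (2), and $B$, $\theta$ as in
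Lemma~\ref{lem:chart}. Then $h_i=\sum_jB_{ij}f_j$. Put
$e_j=\ddr f_j\in E_0$. The endomorphism $BH$ of $E^{\vee}$ is the tensor
$\sum_{i,j}B_{ij}\partial_i\otimes e_j$. We compute the two operators in
(\ref{eq:gamma}).

In (\ref{eq:R}) we first multiply by $h^{\alpha}$ and then by
$\partial^{\alpha}$. Since $\ddr h_i=\sum_jB_{ij}e_j$ in $E_0$, we have
$\gr^FR_{\theta}=[1+BH]$.

In (\ref{eq:taylor}) we first apply $\partial^{\alpha}$ and then multiply
by $h^{\alpha}$. By Lemma~\ref{lem:trans} (3), the operator
$\overline{\partial_i}$ on $\gG$ corresponds to $D_{e_i}$ under
$\gamma_f$. By Lemma~\ref{lem:trans} (2), the action of $h_i$ on $\gG$
corresponds to the action of $\sum_jB_{ij}\partial_j\in E^{\vee}$. As $B$
is symmetric, we obtain
$(1\otimes\theta^{\ast})\circ\gamma_f=\gamma_f\circ[1+BH]$.

Therefore $\gamma_{f'}=\gamma_f\circ[(1+BH)^2]$. By (\ref{eq:sqrt}) we
have $(1+BH)^2=1+cH=\sigma^{-1}\sigma'$.
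\end{proof}

\begin{prop}\label{prop:compare}
For $\lambda\in\Lambda_0$ and $p\in\mathbb{Z}$, there is an isomorphism
in the derived category of $\Mr$
\begin{align*}
\gr_p^F\DR(\hH^{\lambda})\cong\kappa\otimes\kK^{\lambda+p}.
\end{align*}
On the cohomology sheaves in degree zero, it is induced by the map
$\overline{\gamma}$ in (\ref{eq:gammabar}).
\end{prop}
\begin{proof}
By Lemma~\ref{lem:darboux} (2), the local isomorphisms
$\sigma^{\vee}\colon N\to E$ agree modulo $E_0$. So they define a global
surjection $N\to E/E_0$. Since $M$ is projective, there is a vector
bundle $W$ which surjects onto the coherent sheaf $E\times_{E/E_0}N$. We
obtain surjections $r\colon W\to E$ and $q\colon W\to N$ such that $r$
and $\sigma^{\vee}q$ agree modulo $E_0$ in every Darboux chart.

By Lemmas~\ref{lem:trans} (2) and~\ref{lem:darboux} (1), we have
$\gamma_f(vm)=\sigma(v)\gamma_f(m)$. So we have local isomorphisms of
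graded $\Sym W^{\vee}$-modules
\begin{align}\label{eq:local}
r^{\ast}\hb\xrightarrow{\ \tau_{r,\sigma^{\vee}q}\ }
(\sigma^{\vee}q)^{\ast}\hb\xrightarrow{\ 1\otimes\gamma_f\ }
q^{\ast}(\kappa\otimes\gG).
\end{align}
For another Darboux chart, write
$\sigma^{-1}\sigma'=1+\sum_iv_i\otimes e_i$ with $e_i\in E_0$. Then
$\sigma'^{\vee}q-\sigma^{\vee}q=\sum_iq^{\vee}\sigma(v_i)\otimes e_i$.
By the definition of $\tau$ and Lemma~\ref{lem:change},
\begin{align*}
(1\otimes\gamma_f)\,\tau_{\sigma'^{\vee}q,\,\sigma^{\vee}q}(1\otimes m)
=1\otimes\gamma_f([\sigma^{-1}\sigma']m)=1\otimes\gamma_{f'}(m).
\end{align*}
Together with the composition law of $\tau$, this shows that
(\ref{eq:local}) is independent of the chart. So we obtain a global
isomorphism $r^{\ast}\hb\cong q^{\ast}(\kappa\otimes\gG)$, and hence an
isomorphism of their Koszul complexes with respect to $W^{\vee}$.

Since $r$ is surjective, it is locally the projection to a direct
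summand. So the natural map from the Koszul complex of $\hb$ with respect
to $E^{\vee}$ to that of $r^{\ast}\hb$ with respect to $W^{\vee}$ is a
quasi-isomorphism. The same holds for $q$ and $\gG$. Taking the graded
parts of degree $p$, we obtain the desired isomorphism. The last
statement holds because $\tau$ is the identity modulo $W^{\vee}$.
\end{proof}

\subsection{The extension theorem}
\begin{thm}\label{thm:ext}
Let $L$ be a line bundle on $P$ such that $L-\kappa$ is ample on $\Mr$,
and let $Z$ be a center. Then every section in
$H^0(Z,\jJ_Z\otimes L)\subset H^0(Z,L)$ is the restriction of a section
in $H^0(M,L)$.
\end{thm}
\begin{proof}
Let $\lambda=\lambda_0+p$ be the level of $Z$, with
$\lambda_0\in\Lambda_0$. By Lemma~\ref{lem:grA} and
Proposition~\ref{prop:compare},
\begin{align}\label{eq:key}
(V^{\lambda}\aA/V^{\lambda^+}\aA)\otimes L\cong
\gr_p^F\DR(\hH^{\lambda_0})\otimes L\otimes\kappa^{-1}.
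\end{align}
By Proposition~\ref{prop:center}, the direct summand
$\gr_p^F\DR(\hH_Z^{\lambda_0})$ is the sheaf $F_p\hH_Z^{\lambda_0}$
placed in degree zero, and (\ref{eq:res}) maps it isomorphically to
$\kappa\otimes\jJ_Z$. So a given section of $\jJ_Z\otimes L$ lifts to an
element of $H^0(P,(V^{\lambda}\aA/V^{\lambda^+}\aA)\otimes L)$.

Choose $\lambda'>\lambda$ with $\iI^{\lambda'}\subset I$, using
Proposition~\ref{prop:ideal}. The isomorphism (\ref{eq:key}) holds for
every index in $\Lambda$. So by Theorem~\ref{thm:saito} (2), we have
$H^1(P,(V^{\lambda^+}\aA/V^{\lambda'}\aA)\otimes L)=0$. The section
therefore lifts further to
$H^0(P,(V^{\lambda}\aA/V^{\lambda'}\aA)\otimes L)$. The augmentation
$\aA\to\oO_M$ vanishes on $V^{\lambda'}\aA$, and the image of the lift in
$H^0(M,L)$ is the desired extension.
\end{proof}

\section{The base point free and contraction theorems}\label{sec:cont}
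In this section, we prove Theorem~\ref{intro:cont}. Let $\bM$ be a
projective $(-1)$-shifted symplectic derived scheme whose truncation $M$
is orientable.

\subsection{The base point free theorem}
\begin{thm}\label{thm:bpf}
Let $L$ be a line bundle on $\bM$ which is nef on $M$, such that $aL-K$
is ample for some $a>0$. Then $L^{\otimes m}|_M$ is globally generated
for all $m\gg 0$.
\end{thm}
\begin{proof}
The structure sheaf of $\bM$ has finitely many non-zero cohomology
sheaves, since $\bM$ is quasi-smooth. So by Serre vanishing, there is a
line bundle $L'$ on $\bM$ such that $L\otimes L'$ and $L'$ are very ample
on $M$ and all their sections lift to $\bM$. They define a closed
immersion of $\bM$ into a product $P$ of two projective spaces, which we
may take of dimension greater than $\dim M$. The line bundle $L$ is the
pull-back of $\oO(1,-1)$. As $mL-\kappa$ is ample for $m\ge a/2$,
Theorem~\ref{thm:ext} applies to $mL$ for all $m\gg 0$.

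We show by induction on $\lambda$ that $H^0(M,mL)$ has no base point on
$M_{\lambda}$ for all $m\gg 0$. Suppose this holds for $\lambda$, and let
$Z$ be a center of level $\lambda$. Choose an ample $\mathbb{Q}$-line
bundle $A$ such that $\frac{a}{2}L-\kappa-A$ is ample, and take the pair
$(Z^{\nu},\Delta)$ in Proposition~\ref{prop:pair}. Its non-klt locus is
$\Sigma=\nu^{-1}(M_{\lambda})$. By the induction hypothesis and
Theorem~\ref{thm:pairs} (4), the line bundle $m\nu^{\ast}L$ is globally
generated for all $m\gg 0$. So there are a morphism
$\phi\colon Z^{\nu}\to Z'$ with $\phi_{\ast}\oO_{Z^{\nu}}=\oO_{Z'}$ and
an ample line bundle $L_0$ on $Z'$ such that
$\nu^{\ast}L=\phi^{\ast}L_0$.

Take $m$ so large that $H^0(M,mL)$ has no base point on $M_{\lambda}$,
Theorem~\ref{thm:ext} applies, and
$\phi_{\ast}\jJ(Z^{\nu},\Delta)\otimes L_0^{\otimes m}$ is globally
generated. Let $x\in Z^{\nu}$.

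Suppose first that $\phi(x)\notin\phi(\Sigma)$. Then
$\phi_{\ast}\jJ(Z^{\nu},\Delta)$ is the unit ideal at $\phi(x)$. So some
element of
\begin{align*}
H^0(Z^{\nu},\jJ(Z^{\nu},\Delta)\otimes\nu^{\ast}L^{\otimes m})
=H^0(Z,\jJ_Z\otimes L^{\otimes m})
\end{align*}
is non-zero at $x$. By Theorem~\ref{thm:ext} it extends to $M$.

Suppose next that $\phi(x)=\phi(x')$ for some $x'\in\Sigma$. There is a
section in $H^0(M,mL)$ which is non-zero at $\nu(x')\in M_{\lambda}$. Its
pull-back to $Z^{\nu}$ comes from $Z'$, so it is also non-zero at $x$.

In both cases $\nu(x)$ is not a base point. This completes the induction,
and the theorem follows since $M_{\lambda}=\Mr$ for $\lambda\gg 0$.
\end{proof}

\subsection{The contraction theorem}
Let $N^1(\bM)\subset N^1(\Mr)$ be the real span of the classes of line
bundles on $\bM$. It contains $K$ and an ample class $A$. The cone
$\NE(\bM)$ is the image of $\NE(M)$ in the dual space of $N^1(\bM)$. It
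is closed and contains no line, because the slice $\{A=1\}$ of $\NE(M)$
is compact. By Kleiman's criterion, a class in $N^1(\bM)$ is ample if and
only if it is positive on $\NE(\bM)\setminus\{0\}$.

\begin{thm}\label{thm:cont}
Let $F\subset\NE(\bM)$ be an extremal face such that $K$ is negative on
$\overline{F}\setminus\{0\}$. Then there is a unique morphism
$\pi_F\colon M\to S$ to a projective scheme with
$\pi_{F\ast}\oO_M=\oO_S$, which contracts exactly the curves with class
in $F$. Its fibers are rationally chain connected. If a line bundle on
$\bM$ is zero on $F$, then its restriction to $M$ is the pull-back of a
line bundle on $S$.
\end{thm}
\begin{proof}
Choose $\varepsilon$ so small that $\kappa+2\varepsilon A$ is negative on
$\overline{F}\setminus\{0\}$, and take the image of (\ref{eq:cone}) in
$\NE(\bM)$. As $F$ is extremal, it is spanned by some of the $[C_i]$. Let
$F'$ be the closed cone spanned by the other $[C_i]$ and
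$\NE(\bM)_{\kappa+2\varepsilon A\ge 0}$. Again by extremality, the linear
span of $F$ meets $F'$ only at $0$. So there is a class which is zero on
$F$ and positive on $F'\setminus\{0\}$. Positivity is an open condition
in the rational subspace $F^{\perp}$, so we may take this class to be
that of a line bundle $L$ on $\bM$.

Then $L$ is nef, it vanishes exactly on $F$, and $aL-K$ is ample for
$a\gg 0$. By Theorem~\ref{thm:bpf}, the linear system $|mL|$ defines a
morphism for all $m\gg 0$. Let $\pi_F$ be its Stein factorization. It is
determined by the curves which it contracts, by the rigidity lemma. In
particular it is independent of $m$. Using $m$ and $m+1$, we see that
$L|_M$ is pulled back from $S$. Hence $-K$ is $\pi_F$-ample, and
Theorem~\ref{thm:rcc} applies to the fibers.

If a line bundle $L'$ on $\bM$ is zero on $F$, then $L'+kL$ has the same
properties as $L$ for $k\gg 0$. So $(L'+kL)|_M$ is pulled back from $S$,
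and so is $L'|_M$.
\end{proof}

\subsection{An example without contraction}
We show that the contraction theorem fails for d-critical loci in
general, although the cone theorem holds for them.

\begin{exam}\label{exam:fail}
Let $Q_1,\ldots,Q_6$ be general quadratic forms on $\mathbb{P}^7$, and put
\begin{align*}
C=\{Q_1=\cdots=Q_6=0\}\subset Y=\{Q_1^2+\cdots+Q_6^2=0\}.
\end{align*}
Then $C$ is a smooth connected curve with $\omega_C=\oO_C(4)$. The
quartic $Y$ is smooth outside $C$, has Picard number one, and satisfies
$\omega_Y=\oO_Y(-4)$.

Since $H^1(C,\omega_C)\neq 0$, there is a non-trivial torsor under the
line bundle $\omega_C$. We compactify it to a ruled surface
$g\colon T\to C$ by adding a section at infinity, which we identify with
$C$. Its normal bundle is $\oO_C(-4)$, and $K_T=-2C$. The cone $\NE(T)$
is spanned by $C$ and a fiber $\ell$. Let $M$ be obtained by gluing $Y$
and $T$ transversally along $C$. The ample line bundles $\oO_Y(1)$ and
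$\oO_T(C)\otimes g^{\ast}\oO_C(5)$ agree on $C$, so $M$ is projective.

Near a point of $C$, choose a linear form $u$ on $\mathbb{P}^7$ which is
non-zero there. Put $y_i=Q_i/u^2$ and $q=\sum y_i^2$. Let $x$ be a local
equation of $C\subset T$ which corresponds to $u^4$ in the conormal
bundle $\oO_C(4)$. Let $z$ be a coordinate on $C$, extended to $T$ and to
$\mathbb{P}^7$. In the space with coordinates $(x,y,z)$, the scheme
\begin{align*}
M=\{y=0\}\cup\{x=q=0\}
\end{align*}
has the ideal $I=(q,xy_1,\ldots,xy_6)$. So it is the critical locus of
$xq$. A different choice multiplies $xq$ by a unit which is $1$ along
$C$. As $(x,y)\cdot xq\subset I^2$, the class of $xq$ modulo $I^2$ is
well-defined. Outside $C$ the scheme $M$ is smooth, and has a unique
d-critical structure. Thus $M$ is a d-critical locus.

The Hessian determinant of $xq$ in the variables $y$ is $(2x)^6$. So we
have
\begin{align*}
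K|_T=2K_T+6C=2C, \qquad K|_Y=\oO_Y(-8).
\end{align*}
The line bundles $\oO_T(C)$ and $\oO_Y(-4)$ glue to a square root of $K$.
The cone $\NE(M)$ is spanned by $C$ and $\ell$, and
$K\cdot C<0<K\cdot\ell$. Hence $C$ spans a $K$-negative extremal ray. It
is also spanned by a line in $Y$, in agreement with
Theorem~\ref{thm:cone}.

Suppose that a morphism from $M$ to a projective scheme contracts $C$ but
not $\ell$. Then the preimage in $T$ of a general hyperplane section is a
complete curve in $T\setminus C$. Its fiberwise barycenter is a section
of the torsor $T\setminus C\to C$, which is a contradiction.
\end{exam}

\section{Applications}\label{sec:app}
In this section, we apply the results to moduli spaces of sheaves and to
ordinary critical loci.

\subsection{Moduli spaces of stable sheaves}
Let $X$ be a smooth projective 3-fold with $\omega_X\cong\oO_X$, and
$\omega$ an ample divisor on it. Let $v$ be a Chern character for which
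every $\omega$-Gieseker semistable sheaf is stable. The moduli stack of
these sheaves is a $\mathbb{G}_m$-gerbe over the projective scheme
$M=M_{\omega}(v)$. Let $\mathcal{U}$ be the universal sheaf, and $p$ the
projection from the product of $X$ and the stack to the stack.

\begin{cor}\label{cor:CY}
The scheme $M$ is the truncation of a projective $(-1)$-shifted
symplectic derived scheme $\bM$, and it is orientable. So
Theorems~\ref{thm:cone}, \ref{thm:rcc}, \ref{thm:bpf} and~\ref{thm:cont}
hold for $M$. In Theorem~\ref{thm:bpf} one may take for $L$ any
determinant line bundle on $M$ which satisfies the numerical hypotheses.
\end{cor}
\begin{proof}
The derived moduli stack is $(-1)$-shifted symplectic by~\cite{PTVV}.
By~\cite[Theorem~A, Corollary~B]{PY}, its Hamiltonian reduction $\bM$ by
$B\mathbb{G}_m$ is a $(-1)$-shifted symplectic enhancement of $M$. By
construction $\bM$ maps to the rigidification of the derived moduli
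stack. So the determinant line bundles of $\mathbb{G}_m$-weight zero
extend to $\bM$. They include the ample line bundle given by the GIT
construction of $M$ (see~\cite[Section~8.1]{HL}), hence $\bM$ is
projective.

The Hamiltonian reduction removes two shifts of the trivial line bundle
from the cotangent complex. So the pull-back of $K$ to the reduced stack
is $\det\mathbf{R}p_{\ast}\mathbf{R}\hH om(\mathcal{U},\mathcal{U})$.
This line bundle has a square root by~\cite{NO, JU}. A square root has
$\mathbb{G}_m$-weight zero, so it descends to $\Mr$.
\end{proof}

For example, suppose that $M_{\omega}(v)$ contains no rational curve.
Then $K$ is nef. By the Grothendieck-Riemann-Roch theorem, every flat
family $\mathcal{F}$ of stable sheaves of class $v$ over a smooth
projective curve $C$ satisfies
\begin{align*}
\int_{X\times C}\ch(\mathcal{F})^{\vee}\ch(\mathcal{F})\td(X)\ge 0.
\end{align*}

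\subsection{Critical loci in smooth varieties}
\begin{cor}\label{cor:classical}
Let $Y$ be a smooth projective variety. Let $M\subset Y$ be either the
zero scheme of a holomorphic one form, or the singular locus of a scheme
theoretic fiber of a surjective morphism $g$ from $Y$ to a smooth curve.
\begin{enumerate}
\item If $K_Y|_M$ is not nef, then $M$ contains a rational curve $C$ with
$0<-K_Y\cdot C\le 2\dim M$.
\item If $-K_Y|_M$ is ample, then every connected component of $M$ is
rationally chain connected and simply connected.
\end{enumerate}
\end{cor}
\begin{proof}
In the second case, let $t$ be a local parameter of the curve at the
given point. In a Zariski neighborhood of the fiber, $M$ is the zero set
of $d(t\circ g)$. So in both cases we may regard $M$ as the zero scheme
of a closed one form. Its derived zero locus is an intersection of two
Lagrangians in a cotangent bundle, hence is $(-1)$-shifted
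symplectic~\cite{PTVV}. The virtual canonical bundle is
$\omega_Y^{\otimes 2}|_{\Mr}$, so $M$ is orientable. The corollary
follows from Theorems~\ref{thm:cone} and~\ref{thm:rcc}.
\end{proof}

\begin{thebibliography}{BBDJS}

\bibitem[AC]{AC}
N.~A'Campo, \emph{Le nombre de Lefschetz d'une monodromie},
Indag. Math. \textbf{35} (1973), 113--118.

\bibitem[Am]{Am}
F.~Ambro, \emph{Quasi-log varieties},
Proc. Steklov Inst. Math. \textbf{240} (2003), 214--233.

\bibitem[BBDJS]{BBDJS}
C.~Brav, V.~Bussi, D.~Dupont, D.~Joyce and B.~Szendr\H{o}i,
\emph{Symmetries and stabilization for sheaves of vanishing cycles},
J. Singul. \textbf{11} (2015), 85--151.

\bibitem[BBJ]{BBJ}
C.~Brav, V.~Bussi and D.~Joyce,
\emph{A Darboux theorem for derived schemes with shifted symplectic
structure}, J. Amer. Math. Soc. \textbf{32} (2019), 399--443.

\bibitem[CK]{CK}
I.~Ciocan-Fontanine and M.~Kapranov, \emph{Derived Quot schemes},
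Ann. Sci. \'Ecole Norm. Sup. \textbf{34} (2001), 403--440.

\bibitem[Fu1]{Fu1}
O.~Fujino, \emph{Fundamental theorems for the log minimal model program},
Publ. Res. Inst. Math. Sci. \textbf{47} (2011), 727--789.

\bibitem[Fu2]{Fu2}
O.~Fujino, \emph{Cone theorem and Mori hyperbolicity}, arXiv:2102.11986.

\bibitem[FFS]{FFS}
O.~Fujino, T.~Fujisawa and M.~Saito,
\emph{Some remarks on the semipositivity theorems},
Publ. Res. Inst. Math. Sci. \textbf{50} (2014), 85--112.

\bibitem[HM]{HM}
C.~Hacon and J.~McKernan,
\emph{On Shokurov's rational connectedness conjecture},
Duke Math. J. \textbf{138} (2007), 119--136.

\bibitem[HL]{HL}
D.~Huybrechts and M.~Lehn,
\emph{The geometry of moduli spaces of sheaves}, second edition,
Cambridge University Press, 2010.

\bibitem[Joy]{Joy}
D.~Joyce, \emph{A classical model for derived critical loci},
J. Differential Geom. \textbf{101} (2015), 289--367.

\bibitem[JU]{JU}
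D.~Joyce and M.~Upmeier,
\emph{Orientation data for moduli spaces of coherent sheaves over
Calabi-Yau 3-folds}, Adv. Math. \textbf{381} (2021), 107627.

\bibitem[Ka1]{Ka1}
Y.~Kawamata, \emph{Characterization of abelian varieties},
Compositio Math. \textbf{43} (1981), 253--276.

\bibitem[Ka2]{Ka2}
Y.~Kawamata, \emph{Subadjunction of log canonical divisors, II},
Amer. J. Math. \textbf{120} (1998), 893--899.

\bibitem[KL]{KL}
Y.-H.~Kiem and J.~Li,
\emph{Categorification of Donaldson-Thomas invariants via perverse
sheaves}, arXiv:1212.6444.

\bibitem[KM]{KM}
J.~Koll\'ar and S.~Mori,
\emph{Birational geometry of algebraic varieties},
Cambridge University Press, 1998.

\bibitem[MSS]{MSS}
L.~Maxim, M.~Saito and J.~Sch\"urmann,
\emph{Thom-Sebastiani theorems for filtered $\mathcal{D}$-modules and for
multiplier ideals}, arXiv:1610.07295.

\bibitem[NO]{NO}
N.~Nekrasov and A.~Okounkov, \emph{Membranes and sheaves},
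Algebr. Geom. \textbf{3} (2016), 320--369.

\bibitem[PTVV]{PTVV}
T.~Pantev, B.~To\"en, M.~Vaqui\'e and G.~Vezzosi,
\emph{Shifted symplectic structures},
Publ. Math. IH\'ES \textbf{117} (2013), 271--328.

\bibitem[PY]{PY}
H.~Park and J.~You, \emph{Shifted symplectic rigidification},
arXiv:2604.04008.

\bibitem[SS]{SS}
C.~Sabbah and M.~Saito,
\emph{Kontsevich's conjecture on an algebraic formula for vanishing
cycles of local systems}, Algebr. Geom. \textbf{1} (2014), 107--130.

\bibitem[Sa1]{Sa1}
M.~Saito, \emph{Modules de Hodge polarisables},
Publ. Res. Inst. Math. Sci. \textbf{24} (1988), 849--995.

\bibitem[Sa2]{Sa2}
M.~Saito, \emph{Mixed Hodge modules},
Publ. Res. Inst. Math. Sci. \textbf{26} (1990), 221--333.

\bibitem[Sa3]{Sa3}
M.~Saito, \emph{On Koll\'ar's conjecture},
Proc. Sympos. Pure Math. \textbf{52}, Part 2, Amer. Math. Soc., 1991,
509--517.

\bibitem[Sa4]{Sa4}
M.~Saito, \emph{On microlocal $b$-function},
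Bull. Soc. Math. France \textbf{122} (1994), 163--184.

\bibitem[SY]{SY}
C.~Schnell and R.~Yang, \emph{Higher multiplier ideals},
arXiv:2309.16763.

\bibitem[To1]{To1}
Y.~Toda, \emph{Moduli stacks of semistable sheaves and representations of
Ext-quivers}, Geom. Topol. \textbf{22} (2018), 3083--3144.

\bibitem[To2]{To2}
Y.~Toda, \emph{Birational geometry for d-critical loci and wall-crossing
in Calabi-Yau 3-folds}, arXiv:1805.00182.

\end{thebibliography}

\end{document}
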